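\documentclass[12pt,a4paper]{amsart}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\str}{\mathrm{str}}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Stringy Hodge numbers and the Mavlyutov duality]
{The stringy Hodge numbers of Calabi--Yau fourfolds and the exact range of the Mavlyutov duality}
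\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Calabi--Yau fourfold defined by an arbitrary $5$-dimensional pseudoreflexive polytope $\Delta$ has a polynomial stringy $E$-function, and we compute all its stringy Hodge numbers by counting lattice points. These numbers are mirror dual to those obtained from the Mavlyutov dual polytope $\Delta^\vee$. No reflexivity, quasi-smoothness or other additional condition is assumed. In every dimension $d\geq 6$ we construct a Mavlyutov pair which fails the mirror test already for stringy Euler numbers. Hence Mavlyutov's mirror conjecture for hypersurfaces holds in dimension $d$ if and only if $d\leq 5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ and $N$ be dual lattices of rank $d$. For a polytope $P\subset M_\R$ with $0$ in its interior we write
\[ P^*=\{y\in N_\R : \la x,y\ra\geq -1 \;\; \forall x\in P\}, \]
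and we denote by $[P]$ the convex hull of the lattice points of $P$. If $\Delta$ and $\Delta^*$ are both lattice polytopes, i.e., if $\Delta$ is reflexive, then they define Calabi--Yau varieties $X$ and $X^\vee$ of dimension $d-1$. Batyrev and Borisov \cite{BB96} proved that their stringy $E$-functions satisfy
\begin{equation}\label{mirror}
E_\str(X;u,v)=(-u)^{d-1}E_\str(X^\vee;u^{-1},v).
\end{equation}
When $E_\str(X;u,v)$ is a polynomial, one writes it as $\sum(-1)^{p+q}h^{p,q}_\str(X)u^pv^q$, and (\ref{mirror}) becomes $h^{p,q}_\str(X)=h_\str^{d-1-p,q}(X^\vee)$.

Reflexive polytopes are not the only source of Calabi--Yau hypersurfaces. Batyrev \cite{Bat17} showed that a nondegenerate hypersurface in $(\C^*)^d$ with a $d$-dimensional Newton polytope $\Delta$ has a Calabi--Yau model $X$ with Gorenstein canonical singularities exactly when the Fine interior of $\Delta$ is one lattice point. After a translation this means that $0$ is interior to both $\Delta$ and $\Delta^\vee:=[\Delta^*]$, and then $\Delta$ is called \emph{almost pseudoreflexive}. He also expressed the stringy Euler number $e_\str(X)=E_\str(X;1,1)$ by volumes of faces of $\Delta$ and $\Delta^*$. This number need not be an integer, so the stringy Hodge numbers of $X$ need not exist.

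An almost pseudoreflexive polytope is \emph{pseudoreflexive} if $[(\Delta^\vee)^*]=\Delta$. On such polytopes $\Delta\mapsto\Delta^\vee$ is an involution, and $(\Delta,\Delta^\vee)$ is called a \emph{Mavlyutov pair}. Mavlyutov \cite{Mav11} conjectured that the corresponding varieties $X$ and $X^\vee$ pass the topological mirror test (\ref{mirror}).

For $d\leq 4$ this is true because all pseudoreflexive polytopes are reflexive, by results of Skarke and Mavlyutov \cite{Sk96}, \cite[\S3]{Bat17}. Batyrev disproved the conjecture for $d=ab+2$, where $a,b$ are distinct odd primes, so starting with $d=17$. He then proposed an additional condition aimed at the equality of Euler numbers \cite[\S\S5, 6]{Bat17}. Beyond the reflexive case, mirror dualities have been proved for Berglund--H\"ubsch--Krawitz pairs \cite{CR11} and for quasi-smooth hypersurfaces in weighted projective spaces \cite{BS21,Bat20}. The dualities of Harder and Lee \cite{HL24} and of Wang \cite{Wa26} require no quasi-smoothness, but they concern different invariants, the irregular Hodge numbers of Landau--Ginzburg models.

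The first case not covered by reflexivity is that of fourfolds, $d=5$. It is a large one: of the $322{,}383{,}760{,}930$ weight systems classified by Sch\"oller and Skarke \cite{SS19}, as many as $137{,}114{,}261{,}915$ have a Newton polytope which is pseudoreflexive but not reflexive. Our purpose is to settle this case and all remaining dimensions.

\begin{theorem}\label{main}
The identity {\rm(\ref{mirror})} holds for all Mavlyutov pairs of dimension $d$ if and only if $d\leq5$. More precisely:

{\rm(i)} For every $5$-dimensional Mavlyutov pair both stringy $E$-functions are polynomials, and $h^{p,q}_\str(X)=h^{4-p,q}_\str(X^\vee)$ for all $p,q$.

{\rm(ii)} For every $d\geq6$ there is a $d$-dimensional Mavlyutov pair with $e_\str(X)\neq(-1)^{d-1}e_\str(X^\vee)$.
\end{theorem}

In Section 2 we rewrite Batyrev's formula in the form used by Borisov and Mavlyutov \cite{BM03} for reflexive polytopes.

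In Section 3 we study the facets at integral distance at least $2$ from the origin. Skarke's argument excludes them for $d\leq4$. We show that for $d=5$ every empty $4$-simplex in such a facet has a distinguished vertex, which produces a lattice point of $\Delta^*$ (Proposition \ref{apex}). This is the main new ingredient.

In Section 4 we use these lattice points to cancel all poles of $E_\str(X;u,v)$. We then compute the stringy Hodge numbers (Theorem \ref{hodge}) and obtain (i).

In Section 5 we prove (ii) using a $6$-dimensional half-cube (Theorem \ref{counter}). We do not attempt to characterize the individual pairs of dimension $d\geq6$ which satisfy (\ref{mirror}).

\section{The stringy $E$-function}

For a rational polytope $P$ let $\ell(P)$ and $\ell^\circ(P)$ be the numbers of lattice points in $P$ and in its relative interior. Sums over $F\preceq P$ include $P$ and the empty face, which has dimension $-1$.

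\begin{definition}
We set $S(\emptyset,t)=T(\emptyset,t)=1$, and for $P\neq\emptyset$
\begin{align*}
S(P,t)&:=(1-t)^{\dim P+1}\sum_{k\geq0}\ell(kP)t^k,\\
T(P,t)&:=(1-t)^{\dim P+1}\sum_{k\geq1}\ell^\circ(kP)t^k .
\end{align*}
\end{definition}

These rational functions are regular at $t=1$, and they are polynomials if $P$ is a lattice polytope. Ehrhart reciprocity and the decomposition into open faces give
\begin{equation}\label{ST}
T(P,t)=t^{\dim P+1}S(P,t^{-1}),\qquad S(P,t)=\sum_{F\preceq P}(1-t)^{\dim P-\dim F}T(F,t).
\end{equation}

Stanley's polynomial $\g(B,t)$ of an Eulerian poset $B$ of rank $k$ equals $1$ for $k=0$. For $k>0$ it has degree less than $k/2$ and satisfies
\begin{equation}\label{g}
t^k\g(B,t^{-1})=\sum_{x\in B}\g([\hat0,x],t)\,(t-1)^{k-\operatorname{rk}x}.
\end{equation}

\begin{definition}
Following \cite{St92,BM03}, we put
\[ \St(P,t):=\sum_{F\preceq P}(-1)^{\dim P-\dim F}\g([F,P]^{\rm op},t)\,S(F,t), \]
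where $[F,P]^{\rm op}$ is the interval of faces with the reversed order.
\end{definition}

\begin{prop}\label{coeff}
Let $P$ be a nonempty rational polytope. Then $\St(P,t)=t^{\dim P+1}\St(P,t^{-1})$ and $\St(P,0)=0$. If $P$ is a lattice point, then $\St(P,t)=0$. If $\dim P\geq1$, the coefficient of $t$ is $\ell^\circ(P)$. If $\dim P\geq3$, the coefficient of $t^2$ is
\[ \ell^\circ(2P)-(\dim P+1)\ell^\circ(P)-\sum_{F\text{ facet of }P}\ell^\circ(F). \]
\end{prop}

\begin{proof}
Substituting the second identity of (\ref{ST}) and applying (\ref{g}), we get
\[ \St(P,t)=\sum_{F\preceq P}(-t)^{\dim P-\dim F}\g([F,P]^{\rm op},t^{-1})\,T(F,t). \]
The symmetry now follows from reciprocity. For $k=\dim P-\dim F>0$ the factor in front of $T(F,t)$ vanishes to order greater than $k/2$, and it equals $-t$ for $k=1$. For $F\neq\emptyset$ we have $T(F,t)=\ell^\circ(F)t+O(t^2)$. This gives the stated coefficients. The case of a lattice point is immediate.
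\end{proof}

For a face $\Theta\preceq\Delta$ let $\Theta^*=\{y\in\Delta^*:\la x,y\ra=-1\;\forall x\in\Theta\}$ be the dual face. In particular, the faces dual to $\Theta=\emptyset$ and $\Theta=\Delta$ are the whole polar polytope and the empty face.

\begin{prop}\label{formula}
If $\Delta$ is almost pseudoreflexive, then
\begin{align}
uv\,E_\str(X;u,v)&=\sum_{\Theta\preceq\Delta}(-u)^{\dim\Theta+1}\St(\Theta,u^{-1}v)\,\St(\Theta^*,uv),\label{Euv}\\
u\,E_\str(X;u,1)&=\sum_{\Theta\preceq\Delta}(-1)^{\dim\Theta+1}S(\Theta,u)\,S(\Theta^*,u).\label{Eu}
\end{align}
\end{prop}

\begin{proof}
Put $q=uv$, and let $Z_\Theta\subset(\C^*)^{\dim\Theta}$ be the nondegenerate hypersurface belonging to a nonempty face $\Theta$. Batyrev's formula \cite[Theorem 4.10]{Bat17}, stated in two variables in \cite[\S3]{Bat20}, reads in our notation
\[ E_\str(X;u,v)=\sum_{\Theta\neq\emptyset}E(Z_\Theta;u,v)\,S(\Theta^*,q). \]
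The formula of Borisov and Mavlyutov \cite{BM03} (see also \cite[\S5]{KS16}) is
\[ qE(Z_\Theta;u,v)=(q-1)^{\dim\Theta}+(-1)^{\dim\Theta+1}\sum_{F\preceq\Theta}u^{\dim F+1}\St(F,u^{-1}v)\,\g([F,\Theta],q). \]
For $v=1$ the last sum equals $S(\Theta,u)$, by Danilov and Khovanskii \cite{DKh86}.

Since $\Delta$ is a lattice polytope, $\ell^\circ((k+1)\Delta^*)=\ell(k\Delta^*)$, i.e., $T(\Delta^*,t)=tS(\Delta^*,t)$. Hence (\ref{ST}) gives
\[ \sum_{\Theta\neq\emptyset}(q-1)^{\dim\Theta}S(\Theta^*,q)=q^d\,\frac{S(\Delta^*,q^{-1})-T(\Delta^*,q^{-1})}{1-q^{-1}}=S(\Delta^*,q). \]
So the summands $(q-1)^{\dim\Theta}$ together supply the missing term $\Theta=\emptyset$. This proves (\ref{Eu}). To obtain (\ref{Euv}), sum over $\Theta\succeq F$ for fixed $F$ and use $[F,\Theta]\cong[\Theta^*,F^*]^{\rm op}$.
\end{proof}

\section{Singular facets in dimension five}

In this section and the next, $\Delta$ is a $5$-dimensional pseudoreflexive polytope. We use the abbreviation
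\[ (x,y):=\la x,y\ra+1 . \]
For lattice points $x\in\Delta$ and $y\in\Delta^*$ this is a nonnegative integer.

A nonempty proper face $\Theta$ is called \emph{regular} if $\Theta^\vee:=[\Theta^*]$ has the same dimension as $\Theta^*$, and \emph{singular} otherwise. The map $\Theta\mapsto\Theta^\vee$ is a bijection between the regular faces of $\Delta$ and those of $\Delta^\vee$, with $(\Theta^\vee)^\vee=\Theta$ \cite[\S3]{Bat17}.

Let $\Gamma$ be a singular facet, and let $n\notin N$ be the dual vertex of $\Delta^*$. The linear function $h:=-n$ equals $1$ on $\Gamma$, and $h(M)=\frac1r\Z$ for an integer $r\geq2$. The next observation goes back to Skarke \cite{Sk96}.

\begin{prop}\label{gap}
Let $m\neq0$ be a lattice point of $\R_{\geq0}\Gamma$ which is not in $\Gamma$. Then $\la m,b\ra\leq-2$ for some $b\in\Delta^*\cap N$, and $h(m)\geq2$. Moreover, $\ell^\circ(2\Gamma)=0$.
\end{prop}

\begin{proof}
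We have $\la m,b\ra\geq-h(m)$ for all $b\in\Delta^*$. If $h(m)<1$, then $m$ is nonnegative on all vertices of $\Delta^\vee$, so $m=0$. Thus $h(m)>1$ and $m\notin\Delta=[(\Delta^\vee)^*]$. This gives $b$ and the bound on $h(m)$. If $m$ were interior to $2\Gamma$, then $b$ would equal $-1$ on $\Gamma$, so $b=n\notin N$.
\end{proof}

A lattice simplex is \emph{empty} if its vertices are its only lattice points. Let $\tau=\Conv(a_0,\dots,a_4)\subseteq\Gamma$ be an empty $4$-simplex, and let $\theta_0,\dots,\theta_4\in N_\Q$ be the basis dual to $a_0,\dots,a_4$. Then $h=\sum\theta_i$. We regard the $\theta_i$ and $h$ also as homomorphisms from the finite group
\[ G:=M/(\Z a_0+\dots+\Z a_4) \]
to $\Q/\Z$, and we write $\equiv$ for congruence modulo $N$.

\begin{definition}
A vertex $a_i$ is an \emph{apex} of $\tau$ if $n+\theta_i\in\Delta^*\cap N$.
\end{definition}

\begin{remark}\label{convex}
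An apex satisfies $\theta_i\equiv h$. Conversely, suppose that $\theta_i\equiv h$ and that some $b\in\Delta^*\cap N$ equals $-1$ on the other four vertices. Then $b=n+j\theta_i$ with an integer $j\geq1$. The lattice point $n+\theta_i$ lies on the segment $[n,b]$, so $a_i$ is an apex.
\end{remark}

\begin{prop}\label{apex}
Let $\tau$ be an empty $4$-simplex in a singular facet.

{\rm(i)} If $g\in G$ and $h(g)\neq0$, then $\theta_i(g)\neq0$ for all $i$.

{\rm(ii)} The simplex $\tau$ has an apex.

{\rm(iii)} If $a_0$ is an apex, then $\theta_1,\dots,\theta_4$ are injective on $G$.
\end{prop}

\begin{proof}
Represent $g\in G\setminus\{0\}$ by $m_g=\sum\{\theta_i(g)\}a_i\in M$, where braces denote fractional parts. Since $\tau$ is empty, $m_g\notin\Gamma$, and so $h(m_g)\geq2$ by \ref{gap}. The sum $h(m_g)+h(m_{-g})$ is the number of nonzero $\theta_i(g)$, hence at most $5$.

Let $H\subset G$ be the kernel of $h$. If $g\notin H$, both summands exceed $2$, so the sum is $5$. This proves (i). If $0\neq g\in H$, one summand equals $2$. Since $\ell^\circ(2\Gamma)=0$, the sum is then $4$, so exactly one $\theta_i(g)$ vanishes. In both cases
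\begin{equation}\label{age}
\sum_{i=0}^4\{\theta_i(g)\}=2+\{h(g)\}\qquad(g\neq0).
\end{equation}

Suppose that $H=0$. Then $|G|=r$, and (iii) follows from (i). Choose $g$ with $h(m_g)=2+\frac1r$ and take $b$ as in \ref{gap}. Then
\[ \sum_{i}\{\theta_i(g)\}\,(a_i,b)=\la m_g,b\ra+h(m_g)\leq\frac1r . \]
All $\{\theta_i(g)\}$ are at least $\frac1r$, and the integers $(a_i,b)\geq0$ are not all zero because $b\neq n$. So one of them is $1$ and the others vanish, i.e., $b=n+\theta_i$.

Now suppose that $k:=|H|\geq2$. If $H$ contained $(\Z/p)^2$ for a prime $p$, then the five $\theta_i$ would have nontrivial kernels on this subgroup, and every nonzero element would lie in exactly one of them. This gives $p+1=5$, which is impossible. So $H$ is cyclic, and we may assume that $\theta_0$ vanishes on a generator. Then $\ker\theta_0=H$, and $\theta_1,\dots,\theta_4$ are injective on $G$. In particular, $G$ is cyclic and only $a_0$ can be an apex. This proves (iii).

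Write $\theta_0\equiv\lambda h$ with $1\leq\lambda<r$. Let $h(g)=j/r$ with $0<j<r$. Then $kg\neq0$. For $i\geq1$ the sum of $\{\theta_i\}$ over the coset $g+H$ is $\{\theta_i(kg)\}+\frac{k-1}2$. Summing (\ref{age}) over this coset, we get
\[ \sum_{i=1}^4\{\theta_i(kg)\}=2+k\bigl(j/r-\{\lambda j/r\}\bigr). \]
Comparison with (\ref{age}) for $kg$ yields
\begin{equation}\label{floor}
\bigl\lfloor k\{\lambda j/r\}\bigr\rfloor=\lfloor kj/r\rfloor\qquad(0<j<r).
\end{equation}
If $k\geq r$, the case $j=1$ gives $\lambda=1$. If $k<r$, it gives $\lambda<r/k$. In that case let $j\geq2$ be minimal with $\lambda j\geq r/k$. Then $\lambda j<2r/k\leq r$, so (\ref{floor}) implies $j\geq r/k>\lambda(j-1)$. Again $\lambda=1$.

Finally, \ref{gap} applied to $m_g$ for $0\neq g\in H$ gives a lattice point of $\Delta^*$ which equals $-1$ on $a_1,\dots,a_4$. By \ref{convex}, $a_0$ is an apex.
\end{proof}

Next we consider a face $\Theta\preceq\Gamma$ of positive dimension with a lattice point $a$ in its relative interior. Applying \ref{gap} to $a+c$, we see:
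\begin{equation}\label{touch}
\text{for every $c\in\Gamma\cap M$ there is $b\in\Theta^*\cap N$ with $(c,b)=0$.}
\end{equation}

\begin{definition}
Let $s=4-\dim\Theta$. A tuple $c_1,\dots,c_s\in\Gamma\cap M$ is \emph{admissible} if $\Conv(\sigma,c_1,\dots,c_s)$ is an empty $4$-simplex for every empty simplex $\sigma\subseteq\Theta$ with $\dim\sigma=\dim\Theta$.
\end{definition}

For an admissible tuple the functions $z_i=(c_i,\cdot)$ are affine coordinates on $\aff\Theta^*$ with origin $n$. They are nonnegative on $\Theta^*$ and integral on lattice points.

\begin{prop}\label{key}
In this situation the following statements hold.

{\rm(i)} $\dim\Theta\leq2$.

{\rm(ii)} Every $x\in\R_{\geq0}\Gamma$ lies in $\R\Theta+\sum\R_{\geq0}c_i$ for some admissible tuple. Here $\R\Theta$ is the linear span of $\Theta$.

{\rm(iii)} For every admissible tuple, some lattice point of $\Theta^*$ has one coordinate $z_i$ equal to $1$ and the others equal to $0$.
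\end{prop}

\begin{proof}
(i) Otherwise $a+c$ is interior to $2\Gamma$ for a suitable vertex $c$ of $\Gamma$.

(ii) Choose $c_i\in\Gamma\cap M$ whose images form a basis of $M_\R/\R\Theta$ and span a cone containing the image of $x$. Among such tuples take one with minimal absolute determinant. An additional lattice point $c$ of $\Conv(\sigma,c_1,\dots,c_s)$ would have the same image as $\sum\lambda_ic_i$ with $0\leq\lambda_i<1$, not all zero. Replacing a suitable $c_i$ by $c$ would then decrease the determinant. So the tuple is admissible.

(iii) Triangulate $\Theta$ into empty simplices, and join those containing $a$ with $c_1,\dots,c_s$. Empty segments and triangles are unimodular, so the resulting $4$-simplices have the same group $G$. We index their dual bases by vertices. If some $c_i$ is an apex, then $n+\theta_{c_i}$ is the required point. A vertex $a'\neq a$ in $\Theta$ cannot be an apex: the affine function $(\cdot,n+\theta_{a'})$ would be nonnegative on $\Theta$ and zero at $a$, hence zero at $a'$. So we may assume that $a$ is an apex of each of these simplices.

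Consider two adjacent simplices $\tau,\tau'$, where the vertex $a+p$ of $\tau$ is replaced by $a+p''$. If $\dim\Theta=2$, they share a vertex $a+p'\in\Theta$, and $p+p''=\kappa p'$ with $\kappa\in\Z$. The triangles at $a$ define a smooth complete toric surface. Every such surface has an invariant curve of self-intersection $-1$, $0$ or $1$, so we can choose $\tau,\tau'$ with $|\kappa|\leq1$. If $\dim\Theta=1$, then $p''=-p$ and we put $\kappa=0$.

Let $b,b'\in\Delta^*\cap N$ be the points given by the apex $a$ of $\tau$ and of $\tau'$. They agree on the common vertices, while $\la p,b\ra=-1$ and $\la p,b'\ra=1-\kappa$. In the dual basis of $\tau$ this means
\[ b'-b=(2-\kappa)\,\theta_{a+p}. \]
By \ref{apex}(iii), $|G|$ divides $2-\kappa$. Recall also that $|G|\geq r\geq2$.

\emph{Case $\dim\Theta=2$.} If $|G|=2$, then $\theta_{c_1}\equiv h$. Otherwise $|G|=3$ and $\kappa=-1$. The coordinate of $a+p'$ in $\tau'$ is then $\theta_{a+p'}-\theta_{a+p}$, and it is nonzero on $G$. Hence $\theta_{a+p'}\equiv-\theta_{a+p}$. Since $\theta_a\equiv h$, we get $\theta_{c_1}\equiv-\theta_{c_2}$, so one of these two characters is $h$. In either case \ref{convex} and (\ref{touch}) show that $c_1$ or $c_2$ is an apex.

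\emph{Case $\dim\Theta=1$.} Here $|G|=2$, so $M$ is generated by the vertices of $\tau$ and half their sum. Therefore the lattice points of $\aff\Theta^*$ are the $(z_1,z_2,z_3)\in\Z^3$ with odd sum. Assume that $\Theta^*$ contains no unit vector. By convexity it has no lattice point on a coordinate axis. By (\ref{touch}) it contains lattice points $(\alpha,\beta,0)$ and $(\alpha',0,\beta')$ with $\alpha,\beta,\alpha',\beta'\geq1$. As $\alpha+\beta$ is odd, we can number $c_1,c_2$ so that $\alpha>\beta$.

Choose a vertex $x$ of $\Delta$ such that the function
\[ (x,\cdot)=\gamma+w_1z_1+w_2z_2+w_3z_3,\qquad w_i=\la x,\theta_{c_i}\ra, \]
is negative at $(1,0,0)$. It is nonnegative on $\Theta^*$. So $\gamma\geq0$, $w_1<-\gamma$, and
\[ \beta(w_1+w_2)\geq-\gamma-(\alpha-\beta)w_1>0 . \]
Since $\theta_{c_1}+\theta_{c_2}\in N$, it follows that $w_1+w_2\geq1$. On the other hand,
\[ -(\theta_{c_1}+\theta_{c_2}+\theta_{c_3})=\tfrac12(b+b')\in\Delta^*, \]
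which gives $w_1+w_2+w_3\leq1$. Thus $w_3\leq0$, and $(x,\cdot)$ is negative at $(\alpha',0,\beta')$. This is a contradiction.
\end{proof}

\begin{cor}\label{tight}
For a nonempty proper face $\Theta$ of $\Delta$, the product $\ell^\circ(\Theta)\ell^\circ(\Theta^*)$ equals $\ell^\circ(\Theta)\ell^\circ(\Theta^\vee)$ if $\Theta$ is regular, and $0$ if $\Theta$ is singular.
\end{cor}

\begin{proof}
Let $a$ and $b$ be lattice points in the relative interiors of $\Theta$ and $\Theta^*$. It suffices to show that $[\Theta^*]$ contains a neighbourhood of $b$ in $\aff\Theta^*$. Note that $(c,b)\geq1$ for all lattice points $c\in\Delta\setminus\Theta$.

If $\Theta=\{a\}$, this inequality shows that the affine surjection $y\mapsto y+(a,y)b$ from $N_\R$ onto $\aff\Theta^*$ sends $\Delta^*\cap N$ into $\Theta^*\cap N$. So it sends $\Delta^\vee$ into $[\Theta^*]$ and the interior point $0$ to $b$, as required.

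Let $\dim\Theta\geq1$ and suppose that the claim fails. Then there is a nonconstant affine function $\psi$ on $\aff\Theta^*$ with $\psi\geq0$ on $[\Theta^*]$ and $\psi(b)=0$. Its minimum $-\mu<0$ on $\Theta^*$ is attained at a vertex $n\notin N$, which is dual to a singular facet $\Gamma\succeq\Theta$. The cone dual to $\R_{\geq0}(\Theta^*-n)$ is $\R_{\geq0}\Gamma+\R\Theta$. So \ref{key}(ii) gives an admissible tuple such that
\[ \psi=\mu_1z_1+\dots+\mu_sz_s-\mu,\qquad\mu_i\geq0 . \]
By \ref{key}(iii) we may assume that $\mu_1\geq\mu$. Since $\psi(b)=0$ and all $z_i(b)\geq1$, we obtain $\psi=\mu(z_1-1)$. By (\ref{touch}), this function is negative at a lattice point of $\Theta^*$, a contradiction.
\end{proof}

\begin{cor}\label{polygon}
If $\Theta$ is a $2$-dimensional face of $\Delta$ with $\ell^\circ(\Theta)>0$, then $\St(\Theta^*,t)$ is a polynomial.
\end{cor}

\begin{proof}
Let $n\notin N$ be a vertex of the polygon $\Theta^*$, and choose an admissible pair in the dual facet. By \ref{key}(iii) and (\ref{touch}), both edges at $n$ contain lattice points, and we may assume that the nearest ones are $b=(1,0)$ and $b'=(0,j)$. Put $\Pi_n=\Conv(n,b,b')$.

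The polygon $\Theta^*$ is the disjoint union of the lattice polytope $\Conv(\partial\Theta^*\cap N)$ and the sets $\Pi_n\setminus[b,b']$, and its edges decompose accordingly. So, up to a rational function with no finite poles except $t=1$, the function $\St(\Theta^*,t)$ equals
\[ \sum_{n\notin N}\bigl(S(\Pi_n,t)-S([n,b'],t)-S([n,b],t)+S(\{n\},t)\bigr). \]
The integral function $z_1$ is $1$ at $b$ and $0$ on $[n,b']$. Hence the monoid of lattice points in the cone over $\Pi_n\times\{1\}$ splits off the free generator $(b,1)$. This gives $S(\Pi_n,t)=S([n,b'],t)$, and likewise $S([n,b],t)=S(\{n\},t)$. So the sum vanishes. Finally, $\St$ is regular at $t=1$.
\end{proof}

\section{The stringy Hodge numbers of fourfolds}

Since $X$ is Gorenstein and canonical, the denominator of $E_\str(X;u,v)$ is a product of polynomials $1+uv+\dots+(uv)^j$. We first remove the poles for $v=1$. The proof uses a double sum over $G$ modelled on Vafa's formula (cf.\ \cite{BS21,Bat20}).

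\begin{prop}\label{chi}
The function $E_\str(X;u,1)$ is a polynomial.
\end{prop}

\begin{proof}
Let $K\subset M_\R\oplus\R$ be the cone over $P\times\{1\}$ for a lattice polytope $P$, and let $K^\vee$ be its dual cone. The set $\Lambda(K)$ of orthogonal pairs in $K\times K^\vee$ is the disjoint union of the products $\operatorname{relint}(C)\times(K^\vee\cap C^\perp)$ over the faces $C$ of $K$. For $\xi\in M_\C$ put
\[ \Phi(K;u,\xi):=\sum u^{\,l-k}e^{\la\xi,y\ra}, \]
where $((m,k),(y,l))$ runs over the lattice points of $\Lambda(K)$. The sum is understood as a specialization of the rational generating function. Generating functions are linear in indicator functions and vanish on polyhedra containing a line \cite[VIII.3]{Bar02}.

For the cone $K_\Delta$ over $\Delta$, (\ref{ST}) and (\ref{Eu}) give
\[ (1-u)^6\,\Phi(K_\Delta;u,0)=u\,E_\str(X;u,1). \]
The denominator of $\Phi(K_\Delta;u,\xi)$ is a product of factors $1-u^{-1}$ and $1-u^le^{\la\xi,y\ra}$ with $l>0$. None of them vanishes identically on $\xi=0$.

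Triangulate $\partial\Delta$ into empty simplices, and let $K_\tau$ be the cone over $\Conv(0,\tau)$. The indicator function of $K_\Delta$ is the alternating sum of those of the interior cones of this subdivision. The same relation holds for the sets $\Lambda(K)$. Indeed, the fibre of $\Lambda(K)$ over $x\in K$ is dual to the tangent cone $K+\R x$, and both passing to tangent cones and dualizing preserve linear relations among indicator functions \cite[IV.1]{Bar02}. If $\dim K<6$, every $K^\vee\cap C^\perp$ contains a line. Therefore
\[ \Phi(K_\Delta;u,\xi)=\sum_{\dim\tau=4}\Phi(K_\tau;u,\xi). \]

We use the notation $a_i,\theta_i,h,G$ also for simplices in regular facets, where $h\equiv0$. In the coordinates
\[ \mu_i=\theta_i(m),\quad\mu_5=k-h(m),\qquad\nu_i=\la a_i,y\ra+l,\quad\nu_5=l\qquad(0\leq i\leq4) \]
the set $\Lambda(K_\tau)$ is given by $\mu_i,\nu_i\geq0$ and $\mu_i\nu_i=0$ for $0\leq i\leq5$. If $m$ has class $g\in G$, then the $\mu_i$ run over $\alpha_i+\Z$, where $\alpha_i=\{\theta_i(g)\}$ for $i\leq4$ and $\alpha_5=\{-h(g)\}$. The $\nu_i$ are integers such that the character $y=\sum_{i\leq4}(\nu_i-\nu_5)\theta_i$ of $G$ is trivial. We impose this condition by averaging over $g'\in G$. With
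\[ \varepsilon_i=\exp\bigl(\theta_i(\xi)+2\pi\sqrt{-1}\,\theta_i(g')\bigr)\quad(i\leq4),\qquad\varepsilon_5=u/(\varepsilon_0\cdots\varepsilon_4), \]
summation of geometric series gives
\[ \Phi(K_\tau;u,\xi)=\frac{1}{|G|(1-u^{-1})^6}\sum_{g,g'\in G}u^{-\sum_i\alpha_i}\prod_{i:\,\alpha_i=0}\frac{1-\varepsilon_i/u}{1-\varepsilon_i}. \]

Fix a root of unity $\zeta\neq1$ and work near $(u,\xi)=(\zeta,0)$. Call a term \emph{critical} if $h(g)=0$ and $\exp(2\pi\sqrt{-1}\,h(g'))=\zeta$. The other terms have poles only along hyperplanes $\theta_i(\xi)=0$.

For a critical term, $\tau$ lies in a singular facet, and we may assume that $a_0$ is an apex. By \ref{apex}(i), the denominators $1-\varepsilon_i$ with $i\leq4$ do not vanish at $\xi=0$. Since $\theta_0\equiv h$, we have $\alpha_0=0$. So the term is a holomorphic multiple of $(1-\varepsilon_0/u)/(1-\varepsilon_5)$. On $\xi=0$ this quotient equals
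\[ \frac{1-\zeta/u}{1-u/\zeta}=-\frac{\zeta}{u}, \]
which is regular at $\zeta$.

The sum of the noncritical terms is $\Phi(K_\Delta;u,\xi)$ minus the critical ones. Its polar set therefore does not contain $\{\xi=0\}$, and so it contains none of the hyperplanes $\theta_i(\xi)=0$. Hence this sum is holomorphic near $(\zeta,0)$. Restricting to $\xi=0$, we conclude that $E_\str(X;u,1)$ is regular at $\zeta$.
\end{proof}

\begin{theorem}\label{poly}
For every $5$-dimensional pseudoreflexive polytope the function $E_\str(X;u,v)$ is a polynomial.
\end{theorem}

\begin{proof}
We show that every term in (\ref{Euv}) is a polynomial or depends only on $uv$. This is clear for $\Theta=\emptyset$. If $\Theta$ lies in no singular facet, then $\Theta^*$ is a lattice polytope or empty, and the term is a polynomial.

Let $\Theta$ be a nonempty face of a singular facet. We apply \ref{coeff}. A vertex contributes $0$. For an edge, $\St(\Theta,t)$ is a multiple of $t$, so the term depends only on $uv$. For a polygon, $\St(\Theta,t)=\ell^\circ(\Theta)(t+t^2)$, and the term is a polynomial by \ref{polygon}. If $\dim\Theta=3$, then $\ell^\circ(\Theta)=0$ by \ref{key}(i), so $\St(\Theta,t)$ is a multiple of $t^2$ and the term depends only on $uv$. If $\dim\Theta=4$, the coefficients of $t$ and $t^2$ vanish by \ref{gap} and \ref{key}(i), and $\St(\Theta,t)=0$ by symmetry.

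Thus $uvE_\str(X;u,v)$ is a polynomial plus a rational function $W(uv)$. Putting $v=1$ and using \ref{chi}, we see that $W$ is a polynomial. Since $E_\str$ has no pole along $uv=0$, it is a polynomial too.
\end{proof}

\begin{definition}
We put
\[ \rho(\Delta):=\ell(\Delta)-6-\sum_{\dim\Theta=4}\ell^\circ(\Theta),\qquad\sigma_k(\Delta):=\sum_{\substack{\Theta\text{ regular}\\ \dim\Theta=k}}\ell^\circ(\Theta)\,\ell^\circ(\Theta^\vee). \]
\end{definition}

\begin{theorem}\label{hodge}
Let $(\Delta,\Delta^\vee)$ be a $5$-dimensional Mavlyutov pair. Then $h^{p,0}_\str(X)$ equals $1$ for $p=0,4$ and $0$ otherwise, and
\begin{gather*}
h^{1,1}_\str(X)=\rho(\Delta^\vee)+\sigma_1(\Delta),\qquad h^{2,1}_\str(X)=\sigma_2(\Delta),\qquad h^{3,1}_\str(X)=\rho(\Delta)+\sigma_3(\Delta),\\
h^{2,2}_\str(X)=44+4h^{1,1}_\str(X)-2h^{2,1}_\str(X)+4h^{3,1}_\str(X).
\end{gather*}
In particular, $h^{p,q}_\str(X)=h^{4-p,q}_\str(X^\vee)$ for all $p,q$.
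\end{theorem}

\begin{proof}
We expand (\ref{Euv}) modulo $v^3$ by means of \ref{coeff}. We have $\ell^\circ(\Delta)=\ell^\circ(\Delta^*)=1$ and $\ell^\circ(2\Delta^*)=\ell(\Delta^\vee)$. An interior lattice point of $2\Delta$ lies in $(\Delta^\vee)^*$, hence in $\Delta$, so $\ell^\circ(2\Delta)=\ell(\Delta)$.

By \ref{tight} applied to vertices, the facets of $\Delta^*$ have in total as many interior lattice points as the regular facets of $\Delta^\vee$. The singular facets of $\Delta^\vee$ have none, by \ref{key}(i). Therefore
\[ \St(\Delta^*,t)=t+\rho(\Delta^\vee)t^2+\cdots,\qquad\St(\Delta,t)=t+\rho(\Delta)t^2+\cdots . \]
Vertices and facets contribute nothing to (\ref{Euv}), since $\St$ vanishes for lattice points and for singular facets. Applying \ref{tight} to the remaining faces, we obtain modulo $v^2$
\[ E_\str(X;u,v)\equiv1+u^4+\bigl(\rho(\Delta^\vee)+\sigma_1(\Delta)\bigr)uv-\sigma_2(\Delta)u^2v+\bigl(\rho(\Delta)+\sigma_3(\Delta)\bigr)u^3v . \]

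By \ref{poly} the stringy Hodge numbers exist. Batyrev proved that for a Calabi--Yau fourfold with Gorenstein canonical singularities they then satisfy $h^{p,q}_\str=h^{q,p}_\str=h_\str^{4-p,4-q}$ and the Libgober--Wood identity
\[ \sum_{p,q}(-1)^{p+q}h^{p,q}_\str\,(p-2)^2=\frac13\sum_{p,q}(-1)^{p+q}h^{p,q}_\str, \]
see \cite[\S\S2, 3]{Bat00}. The symmetries determine all numbers except $h^{2,2}_\str$, and the identity gives the stated value of $h^{2,2}_\str$. The duality follows from $\sigma_k(\Delta)=\sigma_{4-k}(\Delta^\vee)$.
\end{proof}

This proves Theorem \ref{main}(i). For reflexive $\Delta$ all faces are regular, and one recovers the formulas of Batyrev and Batyrev--Dais (see \cite[\S2.1]{SS19}).

\begin{cor}
For $d=5$ the stringy Euler numbers $e_\str(X)$ and $e_\str(X^\vee)$ both equal the integer
\[ 6\bigl(8+\rho(\Delta)+\rho(\Delta^\vee)+\sigma_1(\Delta)-\sigma_2(\Delta)+\sigma_3(\Delta)\bigr). \]
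\end{cor}

\begin{example}
The Newton polytope $\Delta$ of a general septic in $\mathbb{P}(2,1,1,1,1,1)$ is pseudoreflexive and not reflexive. It has $496$ lattice points, of which $35$ are interior to facets. The lattice points of the simplex $\Delta^\vee$ are its vertices and $0$. We get
\[ h^{1,1}_\str=1,\quad h^{2,1}_\str=0,\quad h^{3,1}_\str=455,\quad h^{2,2}_\str=1868,\quad e_\str=2784 . \]
The Euler number agrees with the formula in \cite[\S5]{Bat17}.
\end{example}

\section{Mavlyutov pairs of dimension $d\geq6$}

\begin{definition}
For a rational polytope $F$ we put $\vol(F):=S(F,1)$. For a $d$-dimensional rational polytope $P$ with $0$ in its interior we put
\[ V_k(P):=\sum_{\substack{F\preceq P\\ \dim F=k}}\vol(F)\vol(F^*),\qquad e(P):=\sum_{k=-1}^d(-1)^{k+1}V_k(P). \]
\end{definition}

If a face $F$ contains a lattice point, then $\vol(F)$ and $\vol(F^*)$ are the normalized lattice volumes of $F$ and of $\Conv(0,F^*)$ (cf.\ \cite[\S4]{Bat17}). Clearly $e(P^*)=(-1)^{d-1}e(P)$. With $\Delta^{can}:=(\Delta^\vee)^*$, formula (\ref{Eu}) gives
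\begin{equation}\label{defect}
e_\str(X)=e(\Delta),\qquad(-1)^{d-1}e_\str(X^\vee)=e(\Delta^{can}).
\end{equation}

We now take
\[ M=\{m\in\Z^6:\textstyle\sum m_i\in4\Z\},\qquad N=\Z^6+\Z\eta,\qquad\eta=\tfrac14(1,\dots,1). \]
A vertex $\epsilon$ of the cube $\square=[-1,1]^6$ lies in $M$ exactly when the number $p(\epsilon)$ of its positive coordinates is odd. Let $U$ be the set of the other $32$ vertices. For $A\subseteq U$ put
\[ P_A:=\{x\in\square:\la x,\epsilon\ra\leq4\;\;\forall\epsilon\in A\}. \]
The hyperplane $\la x,\epsilon\ra=4$ cuts off the vertex $\epsilon$ and passes through its six neighbours. So $\Delta:=P_U$ is the half-cube spanned by the $32$ vertices in $M$.

\begin{prop}
The polytope $\Delta$ is pseudoreflexive, and $\Delta^{can}=P_{\{\pm4\eta\}}$.
\end{prop}

\begin{proof}
An integral point of $\square$ with $\la x,\epsilon\ra\geq5$ is $\epsilon$ or has odd coordinate sum. Hence $\Delta=[\square]$.

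The number $-\min_{x\in\Delta}\la x,y\ra$ equals $\sum|y_i|$ or $\sum|y_i|-2\min|y_i|$. It is therefore at least the sum of the four largest $|y_i|$. For $y\in N\setminus\Z^6$ all $|y_i|$ are at least $\frac14$. It follows that the nonzero lattice points of $\Delta^*$ are $\pm e_1,\dots,\pm e_6,\pm\eta$. This gives $\Delta^{can}$, and the inclusions $\Delta\subseteq\Delta^{can}\subseteq\square$ give $[\Delta^{can}]=\Delta$.
\end{proof}

\begin{prop}\label{cut}
One has $V_k(P_A)=V_k(\square)+\sum_{\epsilon\in A}\delta_k(p(\epsilon))$, with the following values:
\[
\begin{array}{c|rrrrrrrr}
k&-1&0&1&2&3&4&5&6\\ \hline
V_k(\square)&256&160&96&480&1920&5760&11520&11520\\
\delta_k(0)=\delta_k(6)&2&5&27&65&80&36&-16&-16\\
\delta_k(2)=\delta_k(4)&2&5&15&17&-4&-36&-40&-16
\end{array}
\]
\end{prop}

\begin{proof}
The part of $P_A^*$ in the orthant containing $-\epsilon$ is the convex hull of $0$ and the $-\epsilon_je_j$, together with $-\epsilon/4$ if $\epsilon\in A$. Its volume is $4$ for $\epsilon\notin A$ and $6$ for $\epsilon\in A$. This gives $V_{-1}$.

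For a lattice vertex $F$, the product $\vol(F)\vol(F^*)$ is the volume of $\Conv(0,F^*)$. For a vertex in $U\setminus A$ the product is $\frac12\cdot2=1$, whereas that volume is $4$. So $V_0=V_{-1}-3|U\setminus A|$.

Let $k\geq1$. A $k$-face of $\square$ has volume $k!\,2^k/4$, and its dual face has volume $1$. This gives $V_k(\square)$. Cutting off $\epsilon$ removes a simplex of volume $2^{k-2}$ from each of the $\binom6k$ faces through $\epsilon$. These simplices do not overlap, and the faces that remain $k$-dimensional keep their dual faces.

The new $k$-faces are the simplices $F_{\epsilon,I}$, where $|I|=k+1$, spanned by the neighbours of $\epsilon$ in the directions $i\in I$. The pyramid $\Conv(0,F_{\epsilon,I}^*)$ is the simplex
\[ \Conv\bigl(0,\,-\epsilon/4,\,-\epsilon_je_j\;(j\notin I)\bigr). \]
The only exception occurs when $k=1$ and the same edge arises from two vertices in $A$. The pyramid is then the union of the two corresponding simplices, so each vertex can still be counted separately.

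Suppose that $\epsilon$ is not constant on $I$. Then $\la\cdot,\epsilon\ra$ maps $M\cap\R^I$ onto $2\Z$, so $\vol(F_{\epsilon,I})=2^{k-1}$. The points of $N$ in the span of the above simplex have $I$-coordinates $t\epsilon_i$ with $t$ running over $\frac12\Z$, so the simplex has volume $\frac12$. If $\epsilon$ is constant on $I$, the two groups are $4\Z$ and $\frac14\Z$, and the two volumes are $2^k$ and $1$. Altogether
\[ \delta_k(p)=2^{k-2}\left(\binom6{k+1}+3\binom p{k+1}+3\binom{6-p}{k+1}-\binom6k\right).\qedhere \]
\end{proof}

\begin{example}
The table gives $e(\square)=-4128$, and every cut increases $e$ by $3$. By (\ref{defect}), the Calabi--Yau fivefolds of the pair $(\Delta,\Delta^\vee)$ have
\[ e_\str(X)=-4032,\qquad e_\str(X^\vee)=4122 . \]
So the mirror test can fail even when both numbers are integers.
\end{example}

\begin{theorem}\label{counter}
Let $d=6+j$ with $j\geq0$. The polytope $\Delta_j=\Delta\times[-1,1]^j$ is pseudoreflexive with respect to $M\oplus\Z^j$. For its Mavlyutov pair, the number
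\[ e_\str(X)-(-1)^{d-1}e_\str(X^\vee) \]
is an odd multiple of $30\cdot2^j$. In particular, it is not zero.
\end{theorem}

\begin{proof}
The polar polytope of $P\times[-1,1]$ is the bipyramid of height $1$ over $P^*$. Its lattice points are those of $P^*$ and the two tips. Hence $\Delta_j^{can}=\Delta^{can}\times[-1,1]^j$ and $[\Delta_j^{can}]=\Delta_j$.

For a nonempty face $F\preceq P$, the faces dual to $F\times\{\pm1\}$ are lattice pyramids of height $1$ over $F^*$, so they have volume $\vol(F^*)$. The face $F\times[-1,1]$ has volume $2(\dim F+1)\vol(F)$, and its dual face is $F^*$. Thus multiplication by $[-1,1]$ doubles $V_{-1}$, and for $k\geq0$
\[ V_k(P\times[-1,1])=2V_k(P)+2kV_{k-1}(P). \]

Write $V_k(\Delta_j)-V_k(\Delta_j^{can})=30\cdot2^j\,\gamma_k^{(j)}$. By \ref{cut}, $\gamma^{(0)}$ is the last row of the table. Its sum is odd, and the sum of its entries with even index is even. Passing from $j$ to $j+1$ adds $k\gamma^{(j)}_{k-1}$ to the entry with index $k\geq0$. This preserves the parity of each entry with even index. Modulo $2$ it changes the total sum by the sum of the entries with even index, that is, by $0$. Hence $\sum_k(-1)^{k+1}\gamma_k^{(j)}$ is odd for all $j$, and (\ref{defect}) completes the proof.
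\end{proof}

This proves Theorem \ref{main}(ii).

\end{document}
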